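# Longest Gapped Repeats and Palindromes with Arbitrary Sets of Gaps

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a gapped repeat $uvu$, or a gapped palindrome $u^Rvu$, the word $u$ is the arm and $v$ is the gap. Known algorithms find the longest such factors quickly when $|v|$ is confined to an interval, but need quadratic time for an arbitrary set of gap lengths. We give deterministic subquadratic algorithms for the general case.

For a word of length $n$ and any set of gap lengths, we find the longest gapped repeat and palindrome at every position in $\tilde O(n^{3/2-\varepsilon})$ time, for a constant $\varepsilon>0$. Position-dependent bounds on the gap, the $\alpha$-gapped condition and a constant number of mismatches can all be included. In the same time we find the longest exact repeat and palindrome for every gap length. We also count the maximal ones for every pair of arm and gap lengths in $\tilde O(n^{3/2})$ time, which matches the worst-case output size up to logarithmic factors.

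Only the saving of $n^{\varepsilon}$ uses fast matrix multiplication, and any such saving implies subcubic Boolean matrix multiplication, even for binary words. Finally, the per-position problems for repeats and for palindromes have exactly the same exponent.

## 1 Introduction

A *gapped repeat* in a word $w$ is a factor $uvu$ with $u$ nonempty, and a *gapped palindrome* is a factor $u^Rvu$, where $u^R$ is the reversal of $u$. We call $u$ the *arm* and $v$ the *gap*. These factors model direct repeats and hairpins in DNA and RNA, and their algorithmic study is organised around restrictions on $|v|$.

Kolpakov and Kucherov (2000) fix the length of the gap, and Brodal et al. (1999) bound it from both sides. Another line of work requires $|uv|\le\alpha|u|$, which defines the *$\alpha$-gapped* repeats and palindromes (Kolpakov and Kucherov, 2009; Crochemore et al., 2016; Gawrychowski et al., 2018). Kolpakov (2017) bounds the number of maximal repeats whose gap lies between two functions of $|u|$.

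Dumitran, Gawrychowski and Manea (2017) proposed to describe a word by tables that store the longest arm starting at each position. They treated three restrictions:

- for $g\le|v|<G$, they obtained $O(n)$ time for palindromes and $O(n\log n)$ for repeats;
- for a lower bound on $|v|$ depending on the position, they obtained $O(n)$ time;
- for the $\alpha$-gapped condition, they obtained $O(\alpha n)$ time.

Ayad et al. (2026) compute a related table for two words, with bounded displacement, in linear time.

In all these works the admissible gaps of a given arm form an interval. This excludes, for instance, spacers that must be close to a whole number of helical turns, or lengths taken from an experimental list. For such a set, the only approach we know from the literature is to run an algorithm once per interval, which takes quadratic time in the worst case. We ask what it costs to handle every set of gaps.

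Our first problem combines an arbitrary set of gaps with all three restrictions above, and allows errors in the arms. Fix a constant $k\ge0$, and write $u\approx u'$ if $|u|=|u'|$ and the two words differ in at most $k$ positions. The maximum of an empty set is $0$.

**Problem 1.** We are given a word $w$ of length $n$, a nonempty set $S\subseteq[0,\Delta)$ with $\Delta\le n$, integers $g(i),G(i)\in[0,n]$ for $1\le i\le n$, and a rational $\alpha\in[1,n]$ written with $O(\log n)$ bits. A pair $(\ell,d)$ is *allowed at $i$* if $d\in S$, $g(i)\le d<G(i)$ and $\ell+d\le\alpha\ell$. For every $i$, compute:

- **a.** $\mathit{LPrF}_S[i]$, the length of the longest prefix $u$ of $w[i..n]$ such that $w[1..i-1]$ ends with some $u'v$, where $u'\approx u^R$ and $(|u|,|v|)$ is allowed at $i$.
- **b.** $\mathit{LPF}_S[i]$, defined in the same way with $u'\approx u$.

If $S$ consists of $r$ intervals, we solve Problem 1 in time
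$$\tilde O\big(n\cdot\min\{r,\ \Delta^{1/2-\varepsilon}\}\big),$$
where $\varepsilon>0$ is an absolute constant and $\tilde O$ hides polylogarithmic factors (Theorem 1). This is $\tilde O(n^{3/2-\varepsilon})$ for every $S$. It is near-linear for a bounded number of intervals, regardless of $g$, $G$ and $\alpha$, and also with mismatches.

The second problem does not fix a restriction in advance. From here on the arms must match exactly.

**Problem 2.** Given $w$ of length $n$, compute for every $0\le d<n$:

- **a.** $\mathit{GPal}[d]=\max\{|u| : u^Rvu \text{ occurs in } w \text{ and } |v|=d\}$.
- **b.** $\mathit{GRep}[d]=\max\{|u| : uvu \text{ occurs in } w \text{ and } |v|=d\}$.

We solve Problem 2 in $\tilde O(n^{3/2-\varepsilon})$ time (Theorem 2). The solution yields $O(n)$ numbers that tell us in constant time whether a given pair $(|u|,|v|)$ occurs. Thus any restriction on the two lengths can be evaluated afterwards without reading $w$ again.

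The third problem asks for counts. A gapped repeat is *maximal* if the letters preceding its two arms differ, and so do the letters following them. A gapped palindrome is *maximal* if its gap is nonempty with distinct first and last letters, and the two letters surrounding the whole factor differ. A letter outside $w$ counts as different from everything.

**Problem 3.** Given $w$, list the pairs $(|u|,|v|)$, each with its number of occurrences, realised by:

- **a.** the maximal gapped palindromes of $w$.
- **b.** the maximal gapped repeats of $w$.

There may be $\Theta(n^2)$ factors to count. We solve Problem 3 in $\tilde O(n^{3/2})$ time and show that its output has size $\Theta(n^{3/2})$ in the worst case (Theorem 3).

The exponent $3/2$ is also significant for the first two problems. Without fast matrix multiplication, our algorithms for them take $\tilde O(n^{3/2})$ time. Any polynomial improvement, even for finding a single longest factor in a binary word, gives subcubic Boolean matrix multiplication (Theorem 5). We do not determine the true exponent of Problem 1. We do prove that it is the same for repeats and palindromes, over binary or integer alphabets, and that it equals the exponent of a problem about single letters (Theorem 4).

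The common idea is to cover the pairs of positions by rectangles on which the length of a match has a simple form. On each rectangle, all restrictions become comparisons between a number attached to the left arm and a number attached to the right arm. What remains is a batch of sparse convolutions.

Several ingredients are known. The treatment of mismatches follows Cole et al. (2004) and Thankachan et al. (2016). Extending matches in both directions from sampled positions goes back to Main and Lorentz (1984); see also Charalampopoulos et al. (2021). The split into rare and frequent letters is that of Abrahamson (1987). The constant $\varepsilon$ comes entirely from the recent convolution algorithm of Fischer, Jin, Polak and Uznański (2026).

## 2 Preliminaries

We work on a word RAM with $\Theta(\log n)$-bit words, and letters are integers in $[1,n]$. All intervals are intervals of integers. The power of the logarithm hidden in $\tilde O$ may depend on $k$.

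For words $x,y$, let $\mathrm{lcp}_k(x,y)$ be the largest $\ell\le\min\{|x|,|y|\}$ such that their prefixes of length $\ell$ differ in at most $k$ positions. We write $\mathrm{lcp}$ for $\mathrm{lcp}_0$. After linear preprocessing, the lcp of two suffixes of $w$ or $w^R$ is available in constant time (see Kärkkäinen et al., 2006). This extends to suffixes modified by $O(1)$ substitutions, and to their lexicographic comparison. If $z$ lies lexicographically between $x$ and $y$, then
$$\mathrm{lcp}(x,y)=\min\{\mathrm{lcp}(x,z),\mathrm{lcp}(y,z)\}.\tag{1}$$

We use two further standard facts.

- **Periodicity.** If $u$ has smallest period $q$, consecutive occurrences of $u$ in a word start at least $q$ apart. If $q\le|u|/2$, their distance is either $q$ or greater than $|u|/2$, by the Fine–Wilf theorem.
- **Stabbing** (Dumitran et al., 2017, Lemma 4). Given $m$ intervals with integer endpoints and weights of magnitude $O(n)$, the largest weight covering each point can be found in total time $O(n+m)$.

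The convolution of two vectors is $(\mathbf a*\mathbf b)[z]=\sum_{x+y=z}\mathbf a[x]\mathbf b[y]$. The FFT computes it in $\tilde O(M)$ time for vectors of length $M$. Many sparse convolutions can be handled faster together.

**Lemma 1** (Fischer et al., 2026). *There is a constant $0<\varepsilon\le1/16$ with the following property. Let $\mathbb F$ be a prime field with $M<|\mathbb F|\le2M$. Let $\mathbf a_j,\mathbf b_j\in\mathbb F^M$, for $1\le j\le J$, be given as sparse lists with $t$ entries in total. In deterministic time $\tilde O((t+M)M^{1/16}+JM^{1-2\varepsilon})$ one can compute:*

*(a) the vector $\sum_j\mathbf a_j*\mathbf b_j$;*

*(b) given also $\mathbf c\in\mathbb F^{2M-1}$, the value $\sum_x\mathbf a_j[x]\mathbf c[x+y]$ for every $j$ and every index $y$ listed for $\mathbf b_j$.*

Part (a) is their Theorem 1.2 with $\delta=1/16$. Part (b) is the rotated form (see their Section 4.3). Indeed, their Theorem 4.1 evaluates $\sum_{j,x,y}\mathbf a_j[x]\mathbf b_j[y]\mathbf c[x+y]$ by an algebraic algorithm within this time. The values in (b) are partial derivatives of that sum, so the theorem of Baur and Strassen (1983) provides them all.

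From now on $\varepsilon$ denotes the constant of Lemma 1. This lemma is our only use of fast matrix multiplication.

We next describe the rectangles. Let $\mathcal X,\mathcal Y$ be families of at most $n$ suffixes of $w$ or $w^R$ each. A *rectangle* is a product $A\times B\subseteq\mathcal X\times\mathcal Y$ with weights $a:A\to[0,n]$ and $b:B\to[0,n]$. Its *value* at $(x,y)$ is $\min\{a(x),b(y)\}$.

**Lemma 2.** *In $\tilde O(|\mathcal X|+|\mathcal Y|)$ time one can construct each of the following.*

*(a) Rectangles covering $\mathcal X\times\mathcal Y$ such that $\mathrm{lcp}_k(x,y)$ is the largest value at $(x,y)$ of a rectangle containing that pair. Each word takes part in $O(\log^{k+1}n)$ rectangles.*

*(b) A partition of $\mathcal X\times\mathcal Y$ into rectangles, on each of which $\mathrm{lcp}(x,y)$ is a known function of $x$ alone or of $y$ alone. Each word takes part in $O(\log^2n)$ rectangles.*

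*Proof.* Consider a sorted list of elements of $\mathcal X$ and $\mathcal Y$. To *halve* it, cut it in the middle into parts $H_1,H_2$, output
$$(\mathcal X\cap H_1)\times(\mathcal Y\cap H_2)\quad\text{and}\quad(\mathcal X\cap H_2)\times(\mathcal Y\cap H_1),$$
and recurse on both parts. Every pair is output exactly once, and every element takes part in $O(\log n)$ products.

Halve the lexicographically sorted list of all the words. For each product, let the *pivot* $z$ be the last word of $H_1$, and put $a(x)=\mathrm{lcp}(x,z)$ and $b(y)=\mathrm{lcp}(y,z)$. By (1), the value of this *basic rectangle* is exactly $\mathrm{lcp}(x,y)$. This proves (a) for $k=0$.

For (b), sort the elements of each basic rectangle by weight and halve again. In each resulting product, the minimum is always attained on the same side.

For (a) with $k\ge1$ we use induction, allowing the words to carry $O(1)$ substitutions. Output the basic rectangles, and process each of them as follows. For a word $x$ of weight $t$, obtain $x'$ by replacing $x[t+1]$ with $z[t+1]$, or with the letter $1$ if $|z|=t$. If $|x|=t$, put $x'=x$. Let $A_t$ and $B_t$ consist of the words of weight $t$. Recurse with parameter $k-1$ on
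$$(A',B),\qquad(A,B'),\qquad\text{and }(A_t',B_t')\text{ for every weight }t\text{ that occurs},$$
and interpret the returned rectangles over the original words. A word enters at most three calls per basic rectangle, which gives the size and time bounds.

In each call, a pair has been altered at no more than one position. Its $\mathrm{lcp}_{k-1}$ is therefore at most the original $\mathrm{lcp}_k$, so no value is too large.

Now fix $(x,y)$, take its basic rectangle, and let $t=\mathrm{lcp}(x,y)$. If one of the words has length $t$, this rectangle already attains $\mathrm{lcp}_k(x,y)$. Otherwise there is a mismatch at position $t+1$. It disappears in $(x',y)$ if $a(x)<b(y)$, in $(x,y')$ if $a(x)>b(y)$, and in $(x',y')$ if the weights are equal. The corresponding call attains $\mathrm{lcp}_k(x,y)$ by induction. ∎

The problem about single letters is the following *coloured distance problem*. Its input is a set $S$ of integers and $N$ *items*. An item is a pair (colour, integer point), marked as a *source* or as a *query*. A query $(c,y)$ is *satisfied* if there is a source $(c,x)$ with $y-x\in S$. The task is to find all satisfied queries.

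Suppose that $S\subseteq[0,\Delta)$, and remove duplicate items. For a colour $c$ and an integer $j$, form a *group* from the queries of colour $c$ in $[j\Delta,(j+1)\Delta)$ and the sources of colour $c$ in $[(j-1)\Delta,(j+1)\Delta)$. Every query can be answered inside its group. The nonempty groups have total size at most $2N$, and we translate each of them into $[0,2\Delta)$.

**Lemma 3.** *If $S$ is a union of $r$ intervals, the coloured distance problem can be solved in $\tilde O(Nr)$ time. If $S\subseteq[0,\Delta)$, it can be solved in $\tilde O((N+\Delta)\Delta^{1/2})$ time with the FFT, and in $\tilde O((N+\Delta)\Delta^{1/2-\varepsilon})$ time with Lemma 1.*

*Proof.* For the first claim, sort the sources of each colour and perform $r$ binary searches per query.

For the other claims, choose a threshold $F$. In groups with at most $F$ items, test all pairs, at total cost $O(NF)$. At most $2N/F$ groups remain.

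For each remaining group $j$, let $\mathbf a_j[2\Delta-1-x]=1$ for its sources $x$, and list its queries in $\mathbf b_j$. Let $\mathbf c[2\Delta-1+d]=1$ for $d\in S$, with all other entries zero. Then $\sum_x\mathbf a_j[x]\mathbf c[x+y]$ is the number of sources satisfying $y$.

One FFT per group and $F=\Delta^{1/2}$ give the second bound. For the third, use Lemma 1(b) with $M=2\Delta$ and $F=\Delta^{1/2-\varepsilon}$. The counts are at most $M$, so computing them in $\mathbb F$ loses nothing. ∎

The last lemma of this section turns length restrictions into colours. A function on $A\times B$ is *separable* if it has the form $\psi(y)-\varphi(x)$, where $\varphi$ and $\psi$ are given tables of $O(\log n)$-bit integers. Sums and differences of separable functions are separable. An inequality between two of them is a *separable inequality*.

A *test* consists of sets $A,B$, a constant number of separable inequalities, and two nonempty constant-size lists of separable functions, called *lower* and *upper bounds*. An element $y\in B$ *passes* if there are $x\in A$ and $d\in S$ such that, at $(x,y)$, all the inequalities hold and $d$ respects all the bounds. The size of the test is $|A|+|B|$. Put
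$$S_t=\{d+e: d\in S,\ 0\le e<2^t\}.$$

**Lemma 4.** *For tests of total size $N$, finding the elements that pass reduces in $\tilde O(N)$ time to $O(\log n)$ instances of the coloured distance problem. Each instance has $\tilde O(N)$ items and uses one of the sets $S_t$.*

*Proof.* For each test, try all choices of a largest lower bound $\mathit{lo}$, a smallest upper bound $\mathit{hi}$, and an integer $t\ge0$ with
$$2^t\le\mathit{hi}-\mathit{lo}+1<2^{t+1}.$$
There are $O(\log n)$ choices. That a choice is correct at $(x,y)$ is expressed by $O(1)$ further separable inequalities.

For a correct choice, $[\mathit{lo},\mathit{hi}]$ is the union of the two intervals of length $2^t$ that end at $\mathit{hi}$ and at $\mathit{lo}+2^t-1$. An interval of length $2^t$ meets $S$ exactly when its right end belongs to $S_t$. Both right ends are separable. So it remains to answer questions of the following form, for a constant $c$: given $y$, is there an $x$ with
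$$\varphi_j(x)\le\psi_j(y)\quad(1\le j\le c)\qquad\text{and}\qquad\psi(y)-\varphi(x)\in S_t\ ?$$

Shift the values $\varphi_j,\psi_j$ into a common range $[0,2^h)$ with $h=O(\log n)$. A *dyadic* interval in this range has the form $[i2^s,(i+1)2^s)$. Each value lies in $h+1$ dyadic intervals, and each prefix $[0,\psi_j(y)]$ splits into at most $h+1$ of them.

A colour will name the test, the choice, the right end considered, and a tuple $(I_1,\dots,I_c)$ of dyadic intervals. For each $x$, create a source at $\varphi(x)$ for every tuple with $\varphi_j(x)\in I_j$ for all $j$. For each $y$, create a query at $\psi(y)$ for every tuple in which each $I_j$ belongs to the splitting of $[0,\psi_j(y)]$.

Then $x$ and $y$ share a colour exactly when all $c$ inequalities hold. Every element creates polylogarithmically many items. Collecting the items by $t$ gives the required instances. ∎

## 3 Gap from an arbitrary set

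Once the inner ends of a palindrome are fixed, its gap is fixed. Once the starting points of the arms of a repeat are fixed, its gap still depends on the length of the arm. The possible gaps form an interval, which we must intersect with $S$. On a rectangle, the ends of this interval are determined by separable functions, so Lemma 4 applies to both kinds of factors.

**Theorem 1.** *If $S\subseteq[0,\Delta)$ is a union of $r$ intervals, Problem 1 can be solved deterministically in $\tilde O(n\min\{r,\Delta^{1/2-\varepsilon}\})$ time. Without fast matrix multiplication, it can be solved in $\tilde O(n\min\{r,\Delta^{1/2}\})$ time.*

*Proof.* We binary search for all entries in parallel. In each of $O(\log n)$ rounds we have thresholds $\lambda(y)\ge1$, and we must decide for each position $y$ whether its entry is at least $\lambda(y)$. Let $\mathcal Y$ consist of the suffixes $w[y..n]$. We identify words with their positions.

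*Palindromes.* Let $\mathcal X$ consist of the words $w[1..x]^R$, and build the rectangles of Lemma 2(a). A left arm ending at $x$ and a right arm starting at $y$ leave a gap of length $y-x-1$. For every rectangle, create a test with:

- inequalities $a(x)\ge\lambda(y)$, $\ b(y)\ge\lambda(y)$, $\ (\alpha-1)a(x)\ge y-x-1$ and $(\alpha-1)b(y)\ge y-x-1$;
- lower bounds $y-x-1$ and $g(y)$;
- upper bounds $y-x-1$ and $G(y)-1$.

These are separable after clearing the denominator of $\alpha$.

If $y$ passes with witness $x$, then $\ell=\min\{a(x),b(y)\}$ satisfies $\lambda(y)\le\ell\le\mathrm{lcp}_k(x,y)$, and $(\ell,y-x-1)$ is allowed at $y$. Conversely, suppose an allowed palindrome at $y$ has an arm of length $\ell\ge\lambda(y)$, with the left arm ending at $x$. Some rectangle has value $\mathrm{lcp}_k(x,y)\ge\ell$ at $(x,y)$, and $y$ passes its test.

*Repeats.* Let $\mathcal X$ consist of the suffixes $w[x..n]$, and again build the rectangles of Lemma 2(a). Put $p=y-x$. Arms of length $\ell$ starting at $x$ and $y$ leave a gap of length $d=p-\ell$.

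By Lemma 2(a), we have $\mathit{LPF}_S[y]\ge\lambda(y)$ exactly when some rectangle contains a pair $(x,y)$ for which there is an integer $\ell$ with
$$\max\{\lambda(y),\lceil p/\alpha\rceil\}\le\ell\le\min\{a(x),b(y)\},\qquad p-\ell\in S\cap[g(y),G(y)).$$
In terms of $d$, we ask for an element of $S$ that respects:

- the lower bounds $p-a(x)$, $\ p-b(y)$ and $g(y)$;
- the upper bounds $p-\lambda(y)$, $\ p-\lceil p/\alpha\rceil$ and $G(y)-1$.

Only the ceiling is not separable. Writing $\{\cdot\}$ for the fractional part, we have
$$\lceil p/\alpha\rceil=\lfloor y/\alpha\rfloor-\lfloor x/\alpha\rfloor+\begin{cases}1&\text{if }\{y/\alpha\}>\{x/\alpha\},\\0&\text{otherwise.}\end{cases}$$
After multiplication by the numerator of $\alpha$, each case is described by a separable inequality. Hence two tests per rectangle suffice.

*Running time.* The tests of one round have total size $\tilde O(n)$. By Lemma 4, the whole computation reduces to $O(\log^2n)$ instances of the coloured distance problem, each with $\tilde O(n)$ items and a set $S_t$.

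Every $S_t$ is a union of at most $r$ intervals. If $2^t\ge\Delta$, it is a single interval, and otherwise it is contained in $[0,2\Delta)$. Lemma 3 now gives both bounds. ∎

## 4 All gap lengths at once

We treat repeats and palindromes together. Put $Y=w$. For repeats let $X=w$ and $\sigma=-1$, and for palindromes let $X=w^R$ and $\sigma=1$.

A *match* is a triple $(i,j,L)$ with $L\ge1$ and $X[i..i+L-1]=Y[j..j+L-1]$, such that this equality extends neither to the left nor to the right. Its *index* is $z=j+\sigma i$, and its *shape* is $(L,z)$. Let $h(z)$ be the largest length of a match of index $z$, or $0$ if there is none.

For positions $x$ of $X$ and $y$ of $Y$, put
$$\mathit{fw}(x,y)=\mathrm{lcp}(X[x..n],Y[y..n]),\qquad\mathit{bw}(x,y)=\mathrm{lcp}(X[1..x-1]^R,Y[1..y-1]^R).$$
If $\mathit{fw}(x,y)\ge1$, exactly one match aligns $x$ with $y$. Its shape is
$$L=\mathit{fw}+\mathit{bw},\qquad z=y+\sigma x-(1+\sigma)\mathit{bw}.\tag{2}$$

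We first count the matches of length about $\tau$. Recording their lengths makes the convolutions $\tau$ times longer. On the other hand, only one position of $Y$ in $\tau$ has to be examined, and the two effects cancel.

**Lemma 5.** *For any integer $1\le\tau\le n$, the shapes with $\tau\le L<2\tau$ can be listed with their multiplicities in $\tilde O(n^{3/2})$ time using the FFT. If $\tau=O(n^{1/3})$, Lemma 1 reduces the time to $\tilde O(n^{3/2-\varepsilon})$.*

*Proof.* Call a position of $Y$ an *anchor* if it is divisible by $\tau$. A match of length at least $\tau$ contains an anchor, and its first anchor is the only one with $\mathit{bw}<\tau$. It therefore suffices to count, by the shape (2), the pairs $(x,y)$ in which $y$ is an anchor and
$$1\le\mathit{fw}<2\tau,\qquad\mathit{bw}<\tau.\tag{3}$$
At the end we discard shapes with $L\notin[\tau,2\tau)$.

Apply Lemma 2(b) to $\mathit{fw}$, on all positions of $X$ and the anchors of $Y$. Inside each rectangle, apply it again to $\mathit{bw}$. This partitions the pairs into rectangles $A_j\times B_j$, and each position takes part in $O(\log^4n)$ of them. Thus $\sum_j|A_j|=\tilde O(n)$ and $\sum_j|B_j|=\tilde O(n/\tau)$. By the Cauchy–Schwarz inequality,
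$$W:=\sum_j\sqrt{|A_j||B_j|}=\tilde O(n/\sqrt\tau).\tag{4}$$

On a rectangle, each of $\mathit{fw}$ and $\mathit{bw}$ depends on one coordinate only. We can therefore enforce (3) by deleting elements of $A_j$ and $B_j$.

Now $L<3\tau$, so the integer $3\tau z+L$ determines the shape. By (2), on each rectangle this integer is a function of $x$ plus a function of $y$, both of magnitude $O(n\tau)$. Add fixed offsets to move both functions into $[0,M)$, where $M=\Theta(n\tau)$ and $M\ge n$. Let $\mathbf a_j$ and $\mathbf b_j$ be their histograms. The required counts are the entries of $\sum_j\mathbf a_j*\mathbf b_j$.

Choose a threshold $K$. In the rectangles with $|A_j||B_j|\le K$, enumerate all pairs. There are at most $W\sqrt K$ such pairs in total, and at most $W/\sqrt K$ rectangles remain.

For the first bound, take $K=M$ and use one FFT per remaining rectangle. Collect all contributions in a list, sort it, and add up those of equal shape. By (4), the time is $\tilde O(n+W\sqrt M)=\tilde O(n^{3/2})$.

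For the second bound, take $K=M^{1-2\varepsilon}$ and pass the remaining rectangles to Lemma 1(a). Each match is counted at most once, and at most $n$ matches share an index. So the counts are smaller than $|\mathbb F|$ and are recovered exactly. Since $M=O(n^{4/3})$, the time is
$$\tilde O\big(W\sqrt K+M^{17/16}\big)=\tilde O\big(n^{3/2}M^{-\varepsilon}+n^{17/12}\big)=\tilde O(n^{3/2-\varepsilon}).\qquad∎$$

Long matches can have too many shapes to be listed in this time. They can, however, be grouped into few arithmetic progressions.

**Lemma 6.** *Let $\tau=\lceil n^{1/3}\rceil$. In $O(n^{4/3})$ time one can find, for every index, the longest match of that index among those of length at least $2\tau$.*

*Proof.* Such a match covers a factor $u=Y[y..y+\tau-1]$ with $y$ divisible by $\tau$. For each of these $O(n/\tau)$ positions $y$, we process the matches through all pairs $(x,y)$ such that $u$ occurs in $X$ at $x$.

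In linear time, the suffix array groups all positions by the factor of length $\tau$ starting there, which gives sorted lists of occurrences. The smallest periods of the chosen factors also take linear time in total. Let $q$ be the smallest period of $u$.

If $q>\tau/2$, then $u$ has $O(n/\tau)$ occurrences. We evaluate (2) for each of them in constant time.

If $q\le\tau/2$, the occurrences form $O(n/\tau)$ maximal progressions of difference $q$. We find them by scanning each list once. Fix one progression. Its occurrences lie in a maximal fragment $X[s..e-1]$ of period $q$, and the occurrence at $y$ lies in a maximal fragment $Y[s'..e'-1]$ of period $q$. Both fragments are found by lcp queries. For $x$ in the progression,
$$\mathit{fw}=\min\{e-x,\ e'-y\},\qquad\mathit{bw}=\min\{x-s,\ y-s'\},$$
provided that the two terms in each minimum differ. Indeed, where the shorter periodic extension stops, that word ends or breaks the period, while the other word continues it.

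At most two values of $x$ cause a tie, and we treat them directly. These two thresholds cut the rest of the progression into at most three parts. On each part, $\mathit{fw}$ is affine in $x$ with slope $0$ or $-1$, and $\mathit{bw}$ is affine with slope $0$ or $1$.

By (2), the index $z$ has slope $1$ or $-1$ in $x$. Hence $z$ runs through a progression of difference $q$, on which $L=\kappa z+\gamma$ for some $\kappa\in\{-1,0,1\}$ and a constant $\gamma$ of magnitude $O(n)$. There are $O(n^2/\tau^2)$ parts overall.

Process together the parts with the same pair $(q,\kappa)$. Order the indices by residue modulo $q$, and then by value. Each part becomes an interval, to which we give the weight $\gamma$. Stabbing finds the largest $\gamma$, and hence the largest $L$, at every index.

There are $O(\tau)$ pairs $(q,\kappa)$, so the total time is $O(n\tau+n^2/\tau^2)=O(n^{4/3})$. For each index we keep the largest length found, provided it is at least $2\tau$. ∎

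**Theorem 2.** *Problem 2 can be solved deterministically in $\tilde O(n^{3/2-\varepsilon})$ time, and in $\tilde O(n^{3/2})$ time without fast matrix multiplication. Afterwards, $O(n)$ stored numbers suffice to decide in constant time whether $w$ has a gapped repeat, or a gapped palindrome, with given arm and gap lengths.*

*Proof.* Apply Lemma 5 to the powers of two below $2\lceil n^{1/3}\rceil$, and Lemma 6 to the longer matches. This gives $h(z)$ for all $z$.

A gapped repeat with arm length $\ell$ and gap length $d$ exists exactly when $\ell\le h(\ell+d)$. For each $p\ge1$, give the weight $p$ to the interval $[p-h(p),p)$. Then $\mathit{GRep}[d]$ is the largest weight covering $d$, minus $d$, or $0$ if $d$ is not covered. Stabbing computes these values in linear time.

For palindromes, $X[i..n]$ is the reversal of the prefix of $w$ ending at $n+1-i$. Thus a pair $(i,j)$ corresponds to the gap length $i+j-n-2$. Moving $t$ steps along a match raises $i+j$ by $2t$ and lowers the remaining length by $t$. Consequently $\mathit{GPal}[d]=H(d+n+2)$, where
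$$H(z)=\max_{t\ge0}\big(h(z-2t)-t\big)=\max\{h(z),\ H(z-2)-1\}.$$
One scan computes $H$. The arms of a palindrome can be trimmed at their outer ends, so the pair $(\ell,d)$ occurs exactly when $\ell\le\mathit{GPal}[d]$. ∎

For example, fix any function $f$. The longest repeat or palindrome with $|u|\ge f(|v|)$ can now be read from the arrays in one scan.

**Theorem 3.** *Problem 3 can be solved deterministically in $\tilde O(n^{3/2})$ time, without fast matrix multiplication. Its output has $O(n^{3/2})$ entries, and there are binary words for which both parts have $\Omega(n^{3/2})$ entries.*

*Proof.* For $\sigma=-1$, the maximal gapped repeats are exactly the matches with $z\ge L$, and the gap has length $z-L$.

For $\sigma=1$, the maximal gapped palindromes are exactly the matches with $z\ge n+2$, and the gap has length $z-n-2$. Gaps of length $0$ or $1$ do not arise, because the match would extend through the centre. Applying Lemma 5 to all powers of two solves the problem.

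There are $O(n^{3/2})$ possible shapes with $L\le\sqrt n$. Distinct matches align disjoint sets of pairs of positions, so at most $n^{3/2}$ matches are longer than $\sqrt n$. This bounds the output.

For the lower bound, consider
$$w=\mathtt{b\,a\,b\,a}^2\,\mathtt b\cdots\mathtt a^m\,\mathtt b\,\mathtt a^{m^2},$$
which has length $\Theta(m^2)$. For $1\le L\le m$, take as left arm the factor $\mathtt a^L$ enclosed by two letters $\mathtt b$. Take as right arm any factor $\mathtt a^L$ of the last block that has a letter $\mathtt a$ on both sides.

The result is both a maximal gapped repeat and a maximal gapped palindrome. The $m^2-L-1$ choices of the right arm give distinct gap lengths. Summing over $L$ gives $\Omega(m^3)=\Omega(n^{3/2})$ pairs. ∎

## 5 Lower bounds

Section 3 reduced Problem 1 to the coloured distance problem. We now give a reduction in the opposite direction. It uses only the *plain case* of Problem 1, in which the word is binary, $k=0$, and the set of gaps is the only restriction. Formally, $g(i)=0$, $G(i)=n$ and $\alpha=n$.

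**Lemma 7.** *Consider an instance of the coloured distance problem with $N$ items and $S\subseteq[0,\Delta)$. In expected time $\tilde O(N+\Delta)$ one can construct polylogarithmically many binary words of length $\tilde O(N+\Delta)$, a set $S'$ and a threshold $\theta$, and assign positions in these words to each query, so that the following holds.*

*Call a gapped repeat good if its gap length is in $S'$ and its arm length is at least $\theta$. A query is satisfied exactly when the right arm of a good repeat starts at one of its positions. If no query is satisfied, the words contain no good repeat at all. The same statements hold for palindromes.*

*Proof.* We first write the instance as words over a large alphabet. Form the groups of Section 2 and let $U=2N+2\Delta$. Shift each group by an independent uniform integer from $[0,U)$, so that all points lie in $[0,2U)$.

The number of sources at a fixed point is a sum of independent indicators with total mean at most $1$, and the same is true for queries. By the Chernoff and union bounds, with probability at least $1/2$ every point receives $O(\log U)$ items. Repeat the shifts until this happens. Then distribute the sources into $O(\log U)$ layers, with at most one source per point in each layer. Do the same for the queries.

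For each pair of a source layer and a query layer, build a word $z$ of length $6U$. A source at $x$ writes the name of its group at position $3x+1$. A query at $y$ writes the name of its group at position $3y+2$. Every other position receives a letter that occurs nowhere else.

Let $P=\{3d+1:d\in S\}$. Comparing residues modulo $3$ shows that $z[i]=z[i-p]$ for some $p\in P$ exactly when position $i$ holds a query satisfied by a source of the chosen layer.

We now pass to a binary alphabet. Replace each letter $c$ of $z$ by the *block* $cccc$, followed by a separator that occurs nowhere else. Number all letters and separators with $t=O(\log U)$ bits. Encode the letter with bits $c_1\cdots c_t$ by the *codeword*
$$1\;0c_1\,0c_2\cdots0c_t\;0\;c_t0\cdots c_20\,c_10\;1.$$
Codewords are palindromes of length $\beta=4t+3$. In a concatenation of codewords, the factor $11$ occurs precisely across their boundaries. Set
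$$\theta=4\beta,\qquad S'=\{(5p-4)\beta:p\in P\}.$$
A query is assigned the start of its encoded block in each word that contains it.

If $z[i]=z[i-p]$ with $p\in P$, the two encoded blocks are the arms of a good repeat and of a good palindrome.

Conversely, take a good repeat or palindrome. Its right arm contains at least three complete codewords, and hence a factor $11$. So the codeword boundaries of the two arms correspond, and corresponding complete codewords encode the same letter. None of them is a separator. Each arm therefore contains three or four complete codewords, all from one block.

The arms are disjoint, so the two blocks are distinct. They come from positions $j<i$ with $z[j]=z[i]$. Each end of an arm lies within distance $\beta$ of the corresponding end of its block. Thus the gap length differs from $(5(i-j)-4)\beta$ by at most $2\beta$. Since the gap length belongs to $S'$, this forces $i-j\in P$.

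Hence position $i$ holds a satisfied query. If the right arm starts at the beginning of a block, that block is the one of position $i$. Both claims follow. ∎

**Theorem 4.** *For every $c\ge1$, the following statements about Las Vegas algorithms are equivalent.*

1. *The coloured distance problem with $N+\Delta\le n$ can be solved in $\tilde O(n^c)$ expected time.*
2. *The plain case of Problem 1(a) can be solved in $\tilde O(n^c)$ expected time.*
3. *The plain case of Problem 1(b) can be solved in $\tilde O(n^c)$ expected time.*
4. *For every fixed $k$, both parts of Problem 1 can be solved in $\tilde O(n^c)$ expected time.*

*Proof.* The proof of Theorem 1 produces $O(\log^2n)$ instances with $\tilde O(n)$ items each. Their sets are single intervals, which take near-linear time, or subsets of $[0,2n)$. So 1 implies 4. Statement 4 includes 2 and 3. By Lemma 7, each of 2 and 3 implies 1. ∎

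Up to logarithmic factors, repeats are thus exactly as hard as palindromes. Large alphabets, a constant number of mismatches and the additional restrictions do not raise the exponent.

The final reduction adapts one attributed to Indyk for Hamming distances (see Gawrychowski and Uznański, 2018).

**Theorem 5.** *Let $0<\eta\le1/2$. Suppose that, given a binary word and a set $S$, the longest arm of a gapped repeat with gap length in $S$ can be found in $O(n^{3/2-\eta})$ time. Then triangles in graphs with $m$ vertices can be detected in $\tilde O(m^{3-2\eta})$ expected time, by a reduction that uses no matrix multiplication. The same holds for palindromes.*

*Proof.* Number the vertices $0,\dots,m-1$ and use them as colours. For each vertex $c$, create a source $(c,-a)$ for every neighbour $a$, and a query $(c,mb)$ for every neighbour $b$. Let
$$S=\{mb+a: a\text{ and }b\text{ are adjacent}\}\subseteq[0,m^2).$$
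The number $mb+a$ determines both $a$ and $b$. So the query $(c,mb)$ is satisfied exactly when $b$ and $c$ have a common neighbour.

By Lemma 7, it suffices to run the assumed algorithm on polylogarithmically many words of length $\tilde O(m^2)$ and to compare each answer with $\theta$. ∎

Truly subcubic triangle detection gives truly subcubic Boolean matrix multiplication by a combinatorial reduction (Vassilevska Williams and Williams, 2018). Solving Problem 1 or Problem 2 answers the question in Theorem 5. So, under the usual conjecture that subcubic Boolean matrix multiplication requires algebraic methods of the Strassen type, the exponent $3/2$ in Theorems 1 and 2 is optimal for algorithms that avoid those methods.

## 6 Future Work

Theorem 4 identifies the exponent of Problem 1 with that of the coloured distance problem, but its value remains open. We also do not know whether Problem 2 has the same exponent.

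Our reductions lose many logarithmic factors. In particular, they do not improve on the $O(n)$ and $O(n\log n)$ algorithms known for exact arms and a single interval of gaps. A version with a small overhead would be needed for use on long sequences.

Theorem 2 finds the longest factor with $|u|\ge f(|v|)$ for an arbitrary function $f$. It would be interesting to compute the corresponding table, with an entry for every position, in $\tilde O(n^{3/2})$ time.
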